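\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sys}{{\cal S}}
\newcommand{\RA}{{\cal RA}}
\newcommand{\ox}{\otimes}
\newcommand{\p}{\partial}
\newcommand{\id}{{\rm id}}
\newcommand{\var}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\tri}[3]{\begin{pmatrix}#1&#2\\0&#3\end{pmatrix}}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}
\newcommand{\num}[1]{\par\medskip{\bf #1}}

\title{Voiculescu's Duality Transform\\ via Series Connection of Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Voiculescu's duality theorem for the coalgebra of $\p_{X:B}$, including the
construction of the comultiplication on fully matricial functions. These functions are read as scalar
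functions on a semigroup. The comultiplication is then evaluation at a product, and the duality transform is,
up to sign, composition with a homomorphism which has dense range.
\end{abstract}

\section{Introduction}

The free difference quotient $\p_{X:B}$ is both a derivation and a coassociative comultiplication. Voiculescu
called algebras with such a map generalized difference quotient (GDQ) rings, and found in [10] that their duals
are of the same kind. In [11] he gave a concrete dual for an element $Y$ of a Banach algebra $E$ with
noncommuting scalars $B$. His theorem has two halves. The analytic fully matricial functions on an open fully
matricial set form a GDQ ring, with functions of two variables in place of a tensor product. The matricial
resolvents of $Y$ then embed $E'$ in such a ring, and the embedding respects multiplication, comultiplication,
traces, involution and positivity.

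Most of the labor lies in constructing the comultiplication $\p f$ from the corner of $f$ at a block triangular
matrix. We know of two approaches; their relation is discussed by Ito in [4] and [5]. In [11, \S 7], and again in
[12, \S 5], the corner is linear because it is a differential. Equivariance is then computed, the direct sum rule
is extracted from similarities of larger block matrices, and coassociativity comes from mixed partial derivatives.
Kaliuzhnyi-Verbovetskyi and Vinnikov [7, Ch.~2--3] argue algebraically, from Taylor's intertwining condition [9].
They obtain homogeneity, additivity, the direct sum rules and the similarity rules of the corner one after another,
and then develop functions of higher order. A recent version of this argument, on Grassmannians, is in [5, \S 4].
It yields more than duality requires, since it treats corners with arbitrary entries and modules over rings.

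Our aim is a proof in which these separate verifications are not needed. We regard $f$ as the scalar function
$f[s]=uf(g)v$ of a {\em system} $s=(u,g,v)$, where $u$ is a row and $v$ a column. Systems form a semigroup under
series connection, and the theorem comes down to two formulas,
\[
\p f[s,t]=f[st],\qquad -U(\var)[s]=\var(\pi(s)),
\]
where $\pi$ is a homomorphism onto a dense subset of $E$. What makes this work is Lemma 3.3: in the presence of the
intertwining condition, linearity in {\em one} of $u,v$ implies linearity in the other. In $st$ the row of $s$ and
the column of $t$ stay outside the matrix, so $f[st]$ is visibly linear in them. Hence it is fully matricial in
both $s$ and $t$. The same step serves in any number of variables, and coassociativity is the associative law.
The statements on injectivity, traces and positivity are read off from $\pi$.

Several ingredients are borrowed. Series and parallel connection are standard in the realization theory of
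rational functions, which in the noncommutative case goes back to Sch\"utzenberger [8] (see [1], [3]). The balancing
relation in 3.2 is the one used for matrix coefficients in Tannaka duality [6]; for a categorical treatment of free
functions see [2]. Lemma 3.3 is a form of the familiar fact that natural maps between additive functors are
additive. The two resolvent computations in section 6, the triangular inverse and the corepresentation identity, are
Voiculescu's ([11, 9.4] and [10]), as is the use of direct sums to get complete positivity [11, 8.2]. Our
contribution is to build the comultiplication from the semigroup by means of Lemma 3.3 and to deduce the theorem
from this. No result of the cited works is assumed.

The five sections which follow are arranged thus.

Section 2 recalls the definitions and states the two halves of the theorem.

Section 3 introduces systems and proves the linearity lemma.

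In section 4 we obtain the GDQ ring structure.

Section 5 expresses dual positivity in terms of systems.

Section 6 constructs $\pi$ and proves the properties of the transform.

\section{Preliminaries on Fully Matricial Functions}

The definitions are those of [11], to whose arXiv numbering we refer. We write $\M_{m,n}$ and $\M_n$ for scalar
matrices, $e_{ij}$ for matrix units and $e_i$ for the standard columns. Let $G$ be a complex Banach space with a
distinguished vector $1$. A scalar block $h$ in a matrix over $G$ stands for $h\ox 1$. Whenever adjoints occur, $G$
is assumed to have a continuous conjugate-linear involution fixing $1$.

\num{2.1.} An {\em open fully matricial set} $\Omega$ is a sequence of open sets $\Omega_n\subset\M_n(G)$, invariant
under conjugation by $GL(n;\C)$, such that $g\oplus g'\in\Omega$ iff $g,g'\in\Omega$. If $g\in\Omega_m$,
$g'\in\Omega_n$ and $h\in\M_{m,n}$, then
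\begin{equation}\label{tri}
\tri{g}{h}{g'}\in\Omega_{m+n}.
\end{equation}
Indeed, conjugation by $\e I_m\oplus I_n$ brings this matrix arbitrarily close to $g\oplus g'$.

\num{2.2.} A function $f$ taking each $\Omega_n$ into $\M_n$ is {\em fully matricial} if
$f(g\oplus g')=f(g)\oplus f(g')$ and $f(SgS^{-1})=Sf(g)S^{-1}$ for $S\in GL(n;\C)$. As is well known
([9], [7, Prop.~2.1]), this is equivalent to
\begin{equation}\label{int}
gT=Tg'\ \Longrightarrow\ f(g)T=Tf(g')\qquad(g\in\Omega_m,\ g'\in\Omega_n,\ T\in\M_{m,n}).
\end{equation}
For if $gT=Tg'$, then $\left(\begin{smallmatrix}I&T\\0&I\end{smallmatrix}\right)$ commutes with $g\oplus g'$, hence
with $f(g)\oplus f(g')$. For the converse, take $T$ invertible, or the inclusion of either summand of a direct sum.

The analytic fully matricial functions form an algebra $A(\Omega)$ under pointwise operations. Likewise
$A(\Omega;\dots;\Omega)$ consists of the analytic functions
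\[
K(g_1,\dots,g_p)\in\M_{n_1}\ox\dots\ox\M_{n_p}\qquad(g_j\in\Omega_{n_j})
\]
which are fully matricial in each variable, direct sums and similarities of $g_j$ acting on the $j$-th factor.
The last condition means that fixing the other variables, and applying linear functionals to the other factors,
always gives a fully matricial function.

\num{2.3.} For $f\in A(\Omega)$, $g\in\Omega_m$ and $g'\in\Omega_n$, put
\begin{equation}\label{def}
\p f(g,g')=\sum_{i,j,k,l}\left(\frac{\rm d}{{\rm d}\e}\Big|_{\e=0}f\tri{g}{\e e_{jk}}{g'}\right)_{i,m+l}
e_{ij}\ox e_{kl}\ \in\ \M_m\ox\M_n.
\end{equation}
For $K\in A(\Omega;\Omega)$, the same formula applied in the first variable and the first factor defines
$(\p\ox\id)K$. Applied in the second, it defines $(\id\ox\p)K$.

Let $a\ox c\in\M_m\ox\M_n$ act on $\M_{m,n}$ by $h\mapsto ahc$, and let $\nabla f(g,g')$ be the operator given in
this way by $\p f(g,g')$. If $\Omega=\Omega^*$, put $f^*(g)=f(g^*)^*$. Then $f$ is called {\em dual positive} if
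$f=f^*$ and $\nabla f(g,g^*)$ is a positive map for every $g\in\Omega$.

\num{2.4. Theorem} ([11, 7.10--7.15 and 8.2]). {\em Let $\Omega$ be an open fully matricial set.

{\rm (i)} $\p$ maps $A(\Omega)$ into $A(\Omega;\Omega)$, and $\p\ox\id$, $\id\ox\p$ map $A(\Omega;\Omega)$ into
$A(\Omega;\Omega;\Omega)$.

{\rm (ii)} $(\p\ox\id)\circ\p=(\id\ox\p)\circ\p$.

{\rm (iii)} $\p(f_1f_2)=(f_1\ox1)\,\p f_2+(\p f_1)(1\ox f_2)$ for $f_1,f_2\in A(\Omega)$.

{\rm (iv)} If $\Omega=\Omega^*$ and $f=f^*\in A(\Omega)$, these conditions are equivalent:
{\rm (a)} $f$ is dual positive;
{\rm (b)} for all $g_1,\dots,g_p\in\Omega$, the map of block matrices
$(h_{ij})\mapsto(\nabla f(g_i,g_j^*)(h_{ij}))$ is positive;
{\rm (c)} every $\nabla f(g,g^*)$ is completely positive.}

\num{2.5.} Let $E$ be a unital Banach algebra, $B\subset E$ a closed subspace containing $1$, and $Y\in E$. We write
$Y$ also for $I_n\ox Y$, and put
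\[
\rho_n=\{b\in\M_n(B)\mid b-Y\mbox{ is invertible in }\M_n(E)\},\qquad R(b)=(b-Y)^{-1}.
\]
Inversion is analytic on the open set of invertible elements, and $Y$ commutes with scalar matrices. So
$\rho=(\rho_n)$ is an open fully matricial set, and $R$ is analytic and respects direct sums and similarities. The
{\em duality transform} is the linear map
\[
U:E'\to A(\rho),\qquad U(\var)(b)=\big(\var(R(b)_{ij})\big)_{i,j}.
\]
(Definition 5.1 of [11] has $Y-b$. We take the sign used in the computations of [11, \S 9], which is the one
required by the statements there.) Let $\RA$ be the algebra generated by $B$, $Y$ and the entries of all the $R(b)$.

\num{2.6. Theorem} ([11, 9.6--9.14]). {\em Assume $\RA$ is dense in $E$, and let $\var,\var_1,\var_2,\var_3\in E'$.

{\rm (i)} $U$ is injective.

{\rm (ii)} Let $D:\RA\to\RA\ox\RA$ be linear, with $D(xy)=(x\ox1)Dy+(Dx)(1\ox y)$, $DB=0$ and $DY=1\ox1$. If
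$\var_1=(\var_2\ox\var_3)\circ D$ on $\RA$, then $U(\var_1)=U(\var_2)U(\var_3)$.

{\rm (iii)} For $b,b'\in\rho$,
\[
-\p U(\var)(b,b')=\sum_{i,j,k,l}\var\big(R(b)_{ij}R(b')_{kl}\big)\,e_{ij}\ox e_{kl}.
\]

{\rm (iv)} $\var([E,E])=0$ iff, for all $b,b'\in\rho$, the flip of tensor factors takes $\p U(\var)(b,b')$ to
$\p U(\var)(b',b)$.

\noindent If moreover $E$ is a $C^*$-algebra, $B=B^*$ and $Y=Y^*$, so that $\rho=\rho^*$, then:

{\rm (v)} $U(\var^*)=U(\var)^*$, where $\var^*(x)=\overline{\var(x^*)}$. Also $\var=\var^*$ iff $U(\var)=U(\var)^*$.

{\rm (vi)} $\var\geq0$ iff $-U(\var)$ is dual positive. Such a $\var$ is a state iff
$\lambda U(\var)(\lambda1)\to1$ as $\lambda\to\infty$.}

\medskip
In [11, \S 9] it is assumed throughout that $B$ is a subalgebra and that a coassociative $D$ exists. We shall not
need these assumptions.

\section{The Semigroup of Systems}

\num{3.1. Definition.} {\em A system over $\Omega$ is a triple $s=(u,g,v)$ with $u\in\M_{1,n}$, $g\in\Omega_n$ and
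$v\in\M_{n,1}$ for some $n$. The set of systems is denoted by $\Sys$. The series and parallel connections of $s$
and $t=(u',g',v')$ are}
\[
st=\left((u,0),\tri{g}{vu'}{g'},\col{0}{v'}\right),\qquad
s\oplus t=\left((u,u'),\,g\oplus g',\col{v}{v'}\right).
\]

By (\ref{tri}), $st\in\Sys$. The product is associative, since both bracketings of a triple product give
\[
\left((u,0,0),\begin{pmatrix}g&vu'&0\\0&g'&v'u''\\0&0&g''\end{pmatrix},
\begin{pmatrix}0\\0\\v''\end{pmatrix}\right).
\]

\num{3.2. Definition.} {\em A function $F:\Sys\to\C$ is a coefficient function if $F(u,g,v)=uf(g)v$ for some fully
matricial $f$, not assumed continuous. It is balanced if
\[
F(u,g,Tv)=F(uT,g',v)
\]
whenever $T$ is a scalar matrix with $gT=Tg'$, and $u,v$ have the appropriate sizes.}

\medskip
A coefficient function is linear in $u$ and in $v$, is balanced by (\ref{int}), and satisfies
$F(s\oplus t)=F(s)+F(t)$.

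\num{3.3. Lemma.} {\em A balanced function which is linear in $u$, or linear in $v$, is a coefficient function.

Proof.} For $\alpha,\beta\in\C$, the block row and the block column with entries $\alpha I,\beta I$ intertwine $g$
and $g\oplus g$. Hence
\begin{align*}
F(u,g,\alpha v+\beta v')&=F\left((\alpha u,\beta u),\,g\oplus g,\col{v}{v'}\right),\\
F(\alpha u+\beta u',g,v)&=F\left((u,u'),\,g\oplus g,\col{\alpha v}{\beta v}\right).
\end{align*}
If $F$ is linear in the row, the first line is linear in $(\alpha,\beta)$, which says that $F$ is linear in the
column. The second line gives the reverse implication. In either case $F$ is bilinear in $(u,v)$, so
$F(u,g,v)=uf(g)v$ for a unique matrix $f(g)$. That $F$ is balanced is now condition (\ref{int}).\qed

\num{3.4. Proposition.} {\em If $F$ is a coefficient function and $t\in\Sys$, then $s\mapsto F(st)$ and
$s\mapsto F(ts)$ are coefficient functions.

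Proof.} The first is linear in the row of $s$ and the second in the column of $s$. By Lemma 3.3 it remains to see
that they are balanced. Let $t=(x,a,y)$ and $gT=Tg'$. Then
\begin{align*}
\tri{g}{Tvx}{a}(T\oplus I)&=(T\oplus I)\tri{g'}{vx}{a},\\
\tri{a}{yu}{g}(I\oplus T)&=(I\oplus T)\tri{a}{yuT}{g'}.
\end{align*}
Since $F$ is balanced, the first identity gives $F((u,g,Tv)\,t)=F((uT,g',v)\,t)$, and the second gives
$F(t\,(u,g,Tv))=F(t\,(uT,g',v))$.\qed

\section{The GDQ Ring Structure of $A(\Omega)$}

\num{4.1.} For a tensor-valued function $K$ of $p\geq1$ variables and systems $s_j=(u_j,g_j,v_j)$, write
\[
K[s_1,\dots,s_p]=(u_1\ox\dots\ox u_p)\,K(g_1,\dots,g_p)\,(v_1\ox\dots\ox v_p).
\]
These numbers determine $K$. Suppose a function on $\Sys^p$ is a coefficient function in each variable. It is then
linear in each $u_j$ and each $v_j$, so it equals $K[s_1,\dots,s_p]$ for a unique $K$. This $K$ is fully matricial
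in each variable, because the functionals $a\mapsto uav$ span the dual of $\M_n$.

\num{4.2. Proposition.} {\em Assertion {\rm 2.4(i)} holds, and for $f\in A(\Omega)$, $K\in A(\Omega;\Omega)$ and
$r,s,t\in\Sys$ we have
\begin{gather*}
\p f[s,t]=f[st],\\
((\p\ox\id)K)[r,s,t]=K[rs,t],\qquad((\id\ox\p)K)[r,s,t]=K[r,st].
\end{gather*}

Proof.} By 3.4 and 4.1, $f[st]=L[s,t]$ for some $L$ which is fully matricial in each variable. Take
$s=(e_i^*,g,\e e_j)$ and $t=(e_k^*,g',e_l)$, with $g\in\Omega_m$. The equality becomes
\[
\left(f\tri{g}{\e e_{jk}}{g'}\right)_{i,m+l}=\e\cdot\big(\mbox{coefficient of $e_{ij}\ox e_{kl}$ in }L(g,g')\big).
\]
Comparison with (\ref{def}) gives $L=\p f$, and $\e=1$ shows that $L$ is analytic.

By 3.4, $K[rs,t]$ and $K[r,st]$ are also coefficient functions in each of $r,s,t$. The same substitution, with the
remaining system held fixed, identifies the corresponding tensor-valued functions with $(\p\ox\id)K$ and
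$(\id\ox\p)K$. Their entries are entries of $K$ composed with continuous affine maps, so they are analytic.\qed

\num{4.3.} {\em Proof of {\rm 2.4(ii)} and {\rm (iii)}.} By 4.2, assertion (ii) says that $f[(rs)t]=f[r(st)]$, which
is true.

For (iii), let $s=(u,g,v)$, $t=(u',g',v')$, and let $M$ be the middle term of $st$. Since
$M\binom{I}{0}=\binom{I}{0}g$ and $g'(0,I)=(0,I)M$, condition (\ref{int}) gives
\[
f_i(M)=\tri{f_i(g)}{c_i}{f_i(g')}\qquad(i=1,2).
\]
As $M$ does not involve $u$ or $v'$, we have $xc_iy=\p f_i[(x,g,v),(u',g',y)]$ for all rows $x$ and columns $y$.
Therefore
\begin{align*}
\p(f_1f_2)[s,t]&=uf_1(g)c_2v'+uc_1f_2(g')v'\\
&=\big((f_1\ox1)\,\p f_2\big)[s,t]+\big((\p f_1)(1\ox f_2)\big)[s,t].
\end{align*}
\qed

\section{Dual Positivity and Systems}

Here $\Omega=\Omega^*$. The adjoint of $s=(u,g,v)$ is $s^*=(v^*,g^*,u^*)$, so that $f^*[s]=\overline{f[s^*]}$.

\num{5.1. Lemma.} {\em A function $f=f^*\in A(\Omega)$ is dual positive iff $f[ss^*]\geq0$ for all $s\in\Sys$.

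Proof.} For $s=(u,g,v)$ and $t=(u',g',v')$, Proposition 4.2 and the definition of $\nabla$ give
\begin{equation}\label{nab}
f[st]=u\,\big(\nabla f(g,g')(vu')\big)\,v'.
\end{equation}
In particular $f[ss^*]=u\,(\nabla f(g,g^*)(vv^*))\,u^*$. Every positive matrix is a sum of matrices $vv^*$, so a
linear map $\Phi$ on $\M_n$ is positive iff $u\Phi(vv^*)u^*\geq0$ for all $u,v$.\qed

\num{5.2.} {\em Proof of {\rm 2.4(iv)}.} Assume (a), and let $\Phi$ be the map in (b). Split a row $u$ and a column
$v$ into blocks $u_i,v_i$, and put $s_i=(u_i,g_i,v_i)$ and $s=s_1\oplus\dots\oplus s_p$. By (\ref{nab}), 3.4 and the
additivity of coefficient functions,
\[
u\Phi(vv^*)u^*=\sum_{i,j}f[s_is_j^*]=f[ss^*]\geq0.
\]
This is (b). Taking all the $g_i$ equal gives (c), and (c) contains (a).\qed

\section{The Duality Transform}

We now take $G=B$ and $\Omega=\rho$, and assume $\RA$ is dense in $E$. Define
\[
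\pi:\Sys\to E,\qquad\pi(u,b,v)=u(Y-b)^{-1}v=-uR(b)v.
\]
Under the $C^*$-assumptions of 2.6 it is clear that $\pi(s^*)=\pi(s)^*$.

\num{6.1. Lemma.} {\em We have $\pi(st)=\pi(s)\pi(t)$, and $\pi(\Sys)$ is dense in $E$.

Proof.} The first assertion holds because
\[
\tri{Y-b}{-vu'}{Y-b'}^{-1}\quad\mbox{has upper right corner}\quad(Y-b)^{-1}vu'(Y-b')^{-1}.
\]
Also $\pi(s\oplus t)=\pi(s)+\pi(t)$, and scalars can be absorbed in $u$. So the closure $C$ of $\pi(\Sys)$ is an
algebra, and it contains the entries of every $R(b)$. For $b\in B$ and large $\lambda$ it therefore contains
\[
R(\lambda1-b)=\lambda^{-1}1+\lambda^{-2}(Y+b)+O(\lambda^{-3}).
\]
Letting $\lambda\to\infty$ after rescaling, we get first $1\in C$ and then $Y+b\in C$. As $b$ is arbitrary, $Y\in C$
and $B\subset C$. Thus $\RA\subset C$ and $C=E$.\qed

\num{6.2.} {\em Proof of Theorem {\rm 2.6}.} Put $f=-U(\var)$. By the definition of $U$, together with 4.2 and 6.1,
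\begin{equation}\label{main}
f[s]=\var(\pi(s)),\qquad\p f[s,t]=f[st]=\var(\pi(s)\pi(t)).
\end{equation}

(i) If $f=0$, then $\var$ vanishes on the dense set $\pi(\Sys)$.

(ii) Write $R=R(b)$. Applying $D$ to the entries of $(b-Y)R=I$ gives
\[
\sum_k((b-Y)_{ik}\ox1)\,DR_{kj}=1\ox R_{ij}.
\]
Multiplying on the left by the matrix $(R_{ij}\ox1)$, we get $DR_{ij}=\sum_kR_{ik}\ox R_{kj}$. Now apply
$\var_2\ox\var_3$.

(iii) Take $s=(e_i^*,b,e_j)$ and $t=(e_k^*,b',e_l)$ in (\ref{main}).

(iv) The flip condition says that $\p f[s,t]=\p f[t,s]$ for all $s,t$. By (\ref{main}) this means
$\var(xy)=\var(yx)$ for all $x,y\in\pi(\Sys)$, or equivalently, by density, for all $x,y\in E$.

(v) We have $f^*[s]=\overline{f[s^*]}=\overline{\var(\pi(s)^*)}=\var^*(\pi(s))$, so $f^*=-U(\var^*)$. The second
assertion follows from (i).

(vi) By (\ref{main}), $f[ss^*]=\var(\pi(s)\pi(s)^*)$. By density these numbers are all nonnegative iff $\var\geq0$.
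In that case $\var=\var^*$, so $f=f^*$ by (v). Lemma 5.1 now gives the first assertion. The second holds because
$\lambda R(\lambda1)\to1$, so that $\lambda U(\var)(\lambda1)\to\var(1)$.\qed

\begin{thebibliography}{99}

\bibitem{1} J. Berstel and C. Reutenauer, {\em Noncommutative Rational Series with Applications}, Encyclopedia Math.
Appl. 137, Cambridge University Press, 2011.

\bibitem{2} J. Bushelli, The free functional calculus in general, arXiv:2506.00170.

\bibitem{3} J. W. Helton, T. Mai and R. Speicher, Applications of realizations (aka linearizations) to free
probability, {\em J. Funct. Anal.} 274 (2018); arXiv:1511.05330.

\bibitem{4} H. Ito, Differential calculus for fully matricial functions I, arXiv:2310.09841.

\bibitem{5} H. Ito, NC functions over the nc Grassmannian, arXiv:2601.18041.

\bibitem{6} A. Joyal and R. Street, An introduction to Tannaka duality and quantum groups, in {\em Category Theory
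(Como, 1990)}, Lecture Notes in Math. 1488, Springer, 1991.

\bibitem{7} D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, {\em Foundations of Free Noncommutative Function Theory},
Math. Surveys Monogr. 199, Amer. Math. Soc., 2014; arXiv:1212.6345.

\bibitem{8} M. P. Sch\"utzenberger, On the definition of a family of automata, {\em Information and Control} 4 (1961).

\bibitem{9} J. L. Taylor, Functions of several noncommuting variables, {\em Bull. Amer. Math. Soc.} 79 (1973).

\bibitem{10} D. Voiculescu, The coalgebra of the free difference quotient and free probability, {\em Internat. Math.
Res. Notices} 2000, no.~2.

\bibitem{11} D. Voiculescu, Free analysis questions I: Duality transform for the coalgebra of $\p_{X:B}$,
{\em Internat. Math. Res. Notices} 2004, no.~16; arXiv:math/0306172.

\bibitem{12} D. Voiculescu, Free analysis questions II: The Grassmannian completion and the series expansions at the
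origin, {\em J. Reine Angew. Math.} 645 (2010); arXiv:0806.0361.

\end{thebibliography}
\end{document}
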